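\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Residually rationally solvable quotients of two-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of a finite 2-complex, and suppose that the cover associated with some finite term of the rational derived series has no second homology. We prove that the intersection of the finite terms is rationally perfect and finitely normally generated, and that the quotient by it is coherent and free-by-solvable. This extends a theorem of Linton from one relator to any number of relators, and implies that the derived series of every knot group stabilises at $\omega$. We also exhibit a one-relator group whose derived series does not.
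\end{abstract}

\maketitle

\section{Introduction}

The \emph{rational derived series} of a group $G$ is defined by $G_{\Q}^{(0)} = G$ and
\[
G_{\Q}^{(\alpha+1)} = \ker\left(G_{\Q}^{(\alpha)}\to H_1\left(G_{\Q}^{(\alpha)}, \Q\right)\right),
\]
with intersections taken at limit ordinals. One calls $G$ \emph{$\Q$-solvable} if a finite term is trivial, \emph{residually $\Q$-solvable} if $G_{\Q}^{(\omega)} = 1$, and \emph{$\Q$-perfect} if $H_1(G, \Q) = 0$. The largest residually $\Q$-solvable quotient of $G$ is $G/G^{(\omega)}_{\Q}$. We write $G^{(\alpha)}$ for the terms of the ordinary derived series.

Extending Baumslag's work on positive relators \cite{Ba71}, Linton \cite{Li26} proved that if $G$ is a one-relator group, then $G_{\Q}^{(\omega)}$ is $\Q$-perfect and is the normal closure of one element, and the quotient by it is free-by-($\Q$-solvable). His proof follows the support of the relator up a tower of covers, and it depends on there being only one relator. Our main theorem replaces this assumption with a homological one.

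\begin{theorem}
\label{main}
Let $X$ be a finite connected 2-complex, let $G = \pi_1(X)$ and let $Y_{\alpha}\to X$ be the cover corresponding to $G_{\Q}^{(\alpha)}$. Suppose that $H_2(Y_n, \Q) = 0$ for some integer $n\geqslant 0$. Then:
\begin{enumerate}
\item\label{main1} $Y_{\omega}$ is $\Q$-acyclic. In particular, $G_{\Q}^{(\omega+1)} = G_{\Q}^{(\omega)}$.
\item\label{main2} $G_{\Q}^{(\omega)}$ is the normal closure in $G$ of a finite set.
\item\label{main3} The group $P = G/G_{\Q}^{(\omega)}$ is finitely presented and coherent, $\cd_{\Q}(P)\leqslant 2$, and $P_{\Q}^{(m)}$ is free for some integer $m$.
\end{enumerate}
\end{theorem}

The hypothesis holds for every presentation with a single non-trivial relator. It also holds for every finite presentation whose relators are linearly independent in the abelianisation of the free group, and for the exterior of every link with non-zero Alexander polynomial (Lemma~\ref{examples}). It is implied by (\ref{main1}) and (\ref{main3}) together, and without it the series can continue past $\omega$ even when $X$ is aspherical (Example~\ref{sharp}).

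If $X$ is the complex of a presentation $F/\normal{w_1, \ldots, w_l}$ and $P = F/R$, then (\ref{main1}) says that $w_1, \ldots, w_l$ form a free basis of the $\Q P$-module $\Q\otimes R/[R, R]$. When $l = 1$, this and a lifting theorem from \cite{Li24} give back the single normal generator of \cite{Li26}. When $l\geqslant 2$, our proof does not bound the number or the lengths of the normal generators in (\ref{main2}).

The characterisation of residual $\Q$-solvability in \cite[Corollary 1.2]{Li26} extends as follows.

\begin{corollary}
\label{main_corollary}
For $G$ as in Theorem~\ref{main}, the following are equivalent, and they imply that $G$ is coherent:
\begin{enumerate}
\item\label{itm1} $G$ is residually $\Q$-solvable.
\item\label{itm2} Some finite term of the rational derived series of $G$ is free.
\item\label{itm3} No non-trivial finitely normally generated subgroup of $G$ is $\Q$-perfect.
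\end{enumerate}
\end{corollary}

Strebel \cite{St74} showed that the two derived series agree for a class of groups containing all knot groups; for these, the successive quotients are Cochran's higher-order Alexander modules \cite{Co04}. We thus obtain a statement about the ordinary derived series. To our knowledge it is new even for knot groups.

\begin{corollary}
\label{knots}
Let $G$ be the fundamental group of a finite connected 2-complex $X$ with $H_2(X, \Z) = 0$ and $H_1(X, \Z)$ torsion-free; for instance, a knot group. Then $G^{(\omega)}$ is perfect and finitely normally generated, and $G/G^{(\omega)}$ is finitely presented, coherent and of cohomological dimension at most two. Moreover, $G^{(m)}/G^{(\omega)}$ is free for some integer $m$.
\end{corollary}

Linton conjectured that every one-relator group $G$ has $G^{(\omega+1)} = G^{(\omega)}$ and that $G/G^{(\omega)}$ is again a one-relator group \cite[Conjecture 4.8]{Li26}. Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN26} have given a counterexample to the second assertion. We show that the first also fails, so that Theorem~\ref{main} has no integral version even for one relator.

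\begin{theorem}
\label{counterexample}
In the free group on $a$ and $t$, put $b = t^{-1}at$ and $r = bab^{-1}a^{-6}$. The one-relator group
\[
G = \left\langle a, t \bigm\vert r\cdot ar^{-1}a^{-1}\cdot a^2ra^{-2}\right\rangle
\]
satisfies $r\in G^{(\omega)} - G^{(\omega+1)}$.
\end{theorem}

Theorem~\ref{main} comes from a statement about matrices. Call a sequence of normal subgroups $P = P_0\geqslant P_1\geqslant\ldots$ of a group $P$ an \emph{admissible chain} if $\bigcap_n P_n = 1$ and each $P/P_n$ is amenable and locally indicable. The rational derived series of a residually $\Q$-solvable group is an example.

\begin{theorem}
\label{splitting}
Let $\F$ be a field, let $(P_n)$ be an admissible chain in a countable group $P$ and let $A$ be a $b\times a$ matrix over $\F P$. Suppose that the induced map $A_n\colon \F[P/P_n]^a\to \F[P/P_n]^b$ is injective for infinitely many $n$. Then for all large $m$, the map $A\colon (\F P)^a\to (\F P)^b$ is a split injection of right $\F P_m$-modules.
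\end{theorem}

\begin{corollary}
\label{drop}
Let $P$ be a group of type $\mathrm{FP}(\Q)$ with $\cd_{\Q}(P) = d\geqslant 1$ and let $(P_n)$ be an admissible chain in $P$. Then $b_d^{(2)}(P) = 0$ if and only if $\cd_{\Q}(P_m)<d$ for some $m$.
\end{corollary}

Results of this shape are due to Fisher \cite{Fi24} for RFRS groups, to Fisher--Klinge \cite{FK24} for residually (poly-$\Z$ and virtually nilpotent) groups, and to Fisher--S\'anchez-Peralta \cite{FSP26} for residually poly-$\Z$ groups. They do not suffice for Theorem~\ref{main}, since $P$ need not be residually poly-$\Z$: the Baumslag--Solitar group $BS(2, 3)$ is residually $\Q$-solvable without being residually finite.

The idea of expanding the elements of a division ring as series over a deep term of a chain goes back to Kielak \cite{Ki20}, and that of keeping track of their leading coefficients as the order varies is found in Okun--Schreve \cite{OS24}. Using an order together with its reverse to lower the dimension is Fisher's idea \cite{Fi24}. We also use Dubrovin's series over left ordered groups \cite{Du87} and, for coherence, arguments of Bieri--Strebel \cite{BS78} and Jaikin-Zapirain--Linton \cite{JL25}. We prove what we need from these papers. The substantial results quoted in the proof of Theorem~\ref{main} are that free groups are residually $\Q$-solvable \cite{Ma35}, that locally indicable groups are left orderable \cite{BH72}, and that torsion-free groups with $\cd_{\Q}\leqslant 1$ are free \cite{Dun79}.

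\section{Series over ordered quotients and their leading terms}
\label{sec:series}

By a \emph{crossed product} over a group $Q$ we mean a graded ring $S = \bigoplus_{q\in Q}S_q$ in which every $S_q$ is non-zero and every non-zero homogeneous element is invertible. Then $S_1$ is a division ring, over which each $S_q$ is one-dimensional. A group algebra over a field is an example.

Suppose that $Q$ carries a left invariant total order. Let $V$ be the set of formal sums $y = \sum_{q\in Q}y_q$, with $y_q\in S_q$, whose support $\supp(y) = \{q\mid y_q\neq 0\}$ is well-ordered. A finite union of left translates of a well-ordered set is well-ordered, so $V$ is an $(S, S_1)$-bimodule containing $S$. For $y\neq 0$ put $v(y) = \min\supp(y)$ and $\lt(y) = y_{v(y)}$, and put $v(0) = \infty$. For $0\neq u\in S$, define
\[
\rho_u\colon Q\to Q, \qquad \rho_u(q) = \min\{sq \mid s\in \supp(u)\}.
\]
The next lemma is due to Dubrovin \cite{Du87}.

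\begin{lemma}
\label{dubrovin}
Let $0\neq u\in S$.
\begin{enumerate}
\item\label{dub1} The map $\rho_u$ is an increasing bijection, and $\rho_u^{-1}(p) = \max\{s^{-1}p\mid s\in \supp(u)\}$.
\item\label{dub2} If $0\neq y\in V$, then $v(uy) = \rho_u(v(y))$ and $\lt(uy) = u_s\lt(y)$, where $s$ is determined by $s\,v(y) = \rho_u(v(y))$.
\item\label{dub3} Multiplication by $u$ is a bijection of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimum of finitely many strictly increasing maps is strictly increasing. If $q = \max_s s^{-1}p$, then $sq\geqslant p$ for all $s\in \supp(u)$, with equality for one of them. This proves (\ref{dub1}). A non-zero product $u_sy_q$ has degree $sq\geqslant s\,v(y)\geqslant \rho_u(v(y))$, and equality holds throughout for exactly one pair $(s, q)$. This proves (\ref{dub2}) and the injectivity in (\ref{dub3}).

Suppose that $z\in V - uV$. We define, for every ordinal $\alpha$, a non-zero homogeneous element $c_{\alpha}$ of degree $q_{\alpha}$ so that the $q_{\alpha}$ are strictly increasing and $y^{\alpha} = \sum_{\beta<\alpha}c_{\beta}$ satisfies
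\begin{equation}
\label{approx}
v(z - uy^{\alpha})>\rho_u(q_{\beta}) \quad \text{for all $\beta<\alpha$}.
\end{equation}
Given $y^{\alpha}$, let $q_{\alpha} = \rho_u^{-1}(v(z - uy^{\alpha}))$, which exceeds all earlier $q_{\beta}$ by (\ref{approx}). By (\ref{dub2}) there is an element $c_{\alpha}$ of this degree with $\lt(uc_{\alpha}) = \lt(z - uy^{\alpha})$, and then (\ref{approx}) holds for $\alpha+1$. If $\alpha$ is a limit ordinal and $\beta<\alpha$, then
\[
z - uy^{\alpha} = (z - uy^{\beta+1}) - u(y^{\alpha} - y^{\beta+1}),
\]
and $v$ exceeds $\rho_u(q_{\beta})$ on both terms, so (\ref{approx}) holds again. We have embedded all ordinals in the set $Q$, which is absurd.
\end{proof}

In particular, $S$ is a domain. If $Q$ is also amenable, then $S$ is an Ore domain by Tamari's argument \cite{Ta54}. Indeed, given non-zero $u, u'\in S$, choose a finite set $T\subset Q$ with $|(\supp(u)\cup\supp(u'))T|<2|T|$. On pairs of elements supported in $T$, the right $S_1$-linear map $(y, y')\mapsto uy - u'y'$ has non-zero kernel. The Ore condition on the other side is symmetric.

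For the rest of this section, fix a field $\F$, an admissible chain $(P_n)$ in a group $P$, and a non-principal ultrafilter $\U$ on $\N$. Write $Q_n = P/P_n$. By \cite{BH72} we may left order each $P_n/P_{n+1}$, and then order each $Q_n$ lexicographically. The only property of these left orders that we use is that
\begin{equation}
\label{compatible}
\text{the projection $Q_n\to Q_m$ is non-decreasing for all $n\geqslant m$.}
\end{equation}
This remains true if all the orders are reversed.

Let $E_n$ be the Ore division ring of $\F Q_n$. The ultraproduct $E = \prod_{\U}E_n$ is a division ring, and it contains $\F P$ because $\bigcap_n P_n = 1$. Let $D_m$ be the division subring of $E$ generated by $\F P_m$ and let $D = D_0$. These rings do not depend on the orders. The construction is a standard one, see \cite{Ja21}.

\begin{lemma}
\label{ore}
For each $m$, the sum $S_m = \sum_{gP_m\in Q_m}gD_m$ is a crossed product over $Q_m$ with homogeneous components $gD_m$, and $D$ is its Ore division ring.
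\end{lemma}

\begin{proof}
Conjugation by $P$ preserves $D_m$, so $gD_m\cdot hD_m = ghD_m$. Let $g_1, \ldots, g_l$ lie in distinct cosets of $P_m$. For $n\geqslant m$, their images in $\F Q_n$ are right linearly independent over $\F[P_m/P_n]$. Clearing denominators, they are independent over its Ore division ring $E_{m, n}\subset E_n$. So $g_1, \ldots, g_l$ are independent over $\prod_{\U}E_{m, n}$, which contains $D_m$. The sum is therefore direct and $S_m$ is a crossed product. It is an Ore domain, and its fractions form a division subring of $D$ containing $\F P$, which must be $D$.
\end{proof}

Let $V_m$ be the module of series associated with $S_m$. By Lemmas~\ref{dubrovin} and~\ref{ore}, the action of $S_m$ extends to an action of $D$, making $V_m$ a $(D, D_m)$-bimodule. For $0\neq x\in D$, we write $v_m(x)$ and $\lt_m(x)$ for the values of $v$ and $\lt$ on the series $x\cdot 1\in V_m$. Note that $\lt_m(x)\in S_m\subset D$.

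\begin{lemma}
\label{leading}
Let $0\neq x\in D$ and $m\geqslant 0$.
\begin{enumerate}
\item\label{lead1} For each $q\in Q_m$ there is a non-zero homogeneous element $\ell_m(x, q)\in S_m$ such that $\lt(xy) = \ell_m(x, q)\lt(y)$ for all $y\in V_m$ with $v(y) = q$. As $q$ varies, $\ell_m(x, q)$ takes only finitely many values.
\item\label{lead2} If $n\geqslant m$, then $\lt_n(x) = \lt_n(\lt_m(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x = u^{-1}u'$ with $u, u'\in S_m$. Applying Lemma~\ref{dubrovin} to $u(xy) = u'y$ gives $v(xy) = \rho_u^{-1}(\rho_{u'}(q))$ and $u_s\lt(xy) = u'_{s'}\lt(y)$, where $s\in \supp(u)$ and $s'\in \supp(u')$ depend on $y$ only through $q$. So (\ref{lead1}) holds with $\ell_m(x, q) = u_s^{-1}u'_{s'}$.

For (\ref{lead2}), let $\pi\colon Q_n\to Q_m$ be the projection. Write an arbitrary non-zero $z\in D$ as $u^{-1}u'$ with $u, u'\in S_n\subset S_m$. By the above,
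\[
v_n(z) = \max_{s\in \supp(u)}\ \min_{s'\in \supp(u')}s^{-1}s',
\]
with supports taken in $Q_n$. The same formula computes $v_m(z)$ from the supports in $Q_m$, and these are the images under $\pi$ of the supports in $Q_n$. Hence $\pi(v_n(z)) = v_m(z)$ by (\ref{compatible}). Now let $x' = \lt_m(x)$. If $x\neq x'$, then $v_m(x - x')>v_m(x')$, so $v_n(x - x')>v_n(x')$. Thus $\lt_n(x) = \lt_n(x')$.
\end{proof}

Let $\Lambda_m\subset V_m$ consist of the series all of whose homogeneous components lie in $\F P$. Since $\F P\cap gD_m = g\F P_m$, this is an $(\F P, \F P_m)$-bimodule whose finitely supported elements are exactly the elements of $\F P$. The next proposition is the heart of the paper.

\begin{proposition}
\label{deep}
If $x\in D$, then $x\Lambda_m\subset \Lambda_m$ for all sufficiently large $m$.
\end{proposition}

\begin{proof}
The elements with this property form a subring of $D$ containing $\F P$. So it is enough to show that if $x\neq 0$ has the property, then so does $x^{-1}$.

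Choose $m$ such that $x\Lambda_n\subset \Lambda_n$ for all $n\geqslant m$. Each $g\in P$ lies in $\Lambda_m$, and so
\[
\ell_m(x, gP_m)\,g = \lt_m(xg)\in \F P.
\]
By Lemma~\ref{leading}(\ref{lead1}), the values of $\ell_m(x, -)$ therefore form a finite set $\{p_1, \ldots, p_l\}\subset \F P$. Let $n\geqslant m$ be so large that, for each $i$, the group elements occurring in $p_i$ are distinct modulo $P_n$. Given $g\in P$, Lemma~\ref{leading}(\ref{lead2}) shows that for some $i$
\[
\ell_n(x, gP_n)\,g = \lt_n(xg) = \lt_n(\lt_m(xg)) = \lt_n(p_ig),
\]
and this is a non-zero scalar multiple of an element of $P$. Thus every $\ell_n(x, q)$ is a unit of $\F P$.

Let $z\in \Lambda_n$ and suppose that $y = x^{-1}z\in V_n$ does not lie in $\Lambda_n$. Let $q$ be minimal such that $y_q\notin \F P$, and let $y' = \sum_{p<q}y_p\in \Lambda_n$. Then $x(y - y') = z - xy'$ lies in $\Lambda_n$, so its leading term $\ell_n(x, q)\,y_q$ lies in $\F P$. As $\ell_n(x, q)$ is a unit of $\F P$, we get $y_q\in \F P$, a contradiction. Hence $x^{-1}\Lambda_n\subset \Lambda_n$ for all large $n$.
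\end{proof}

\section{Splitting matrices along residual chains}

Proposition~\ref{deep} will give two left inverses for the matrix in Theorem~\ref{splitting}, one for each direction of the order. Both take values in infinite series. We patch them together using the following form of the classical fact that there are no countable gaps between sets modulo finite sets.

\begin{lemma}
\label{gap}
Let $T_1^+, T_2^+, \ldots$ be well-ordered subsets of a totally ordered set $Q$, and let $T_1^-, T_2^-, \ldots$ be subsets that are well-ordered in the reverse order. There is a set $C\subset Q$ such that $T_i^+ - C$ and $T_i^-\cap C$ are finite for all $i$.
\end{lemma}

\begin{proof}
Each $T_i^+\cap T_j^-$ is well-ordered in both directions and so is finite. Put
\[
C = \bigcup_i\left(T_i^+ - \bigcup_{j\leqslant i}T_j^-\right).
\]
Then $T_i^+ - C\subset \bigcup_{j\leqslant i}(T_i^+\cap T_j^-)$ and $T_j^-\cap C\subset \bigcup_{i<j}(T_i^+\cap T_j^-)$.
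\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
Carry out the construction of Section~\ref{sec:series} with an ultrafilter containing the set of those $n$ for which $A_n$ is injective. For such $n$, the columns of $A_n$ are right linearly independent over $\F Q_n$, and so over $E_n$. The columns of $A$ are then independent over $E$, and so over $D$. Hence there is a matrix $B$ over $D$ with $BA = I$.

Denote by $\Lambda_m^+$ and $\Lambda_m^-$ the modules defined by the chosen orders and by their reverses. For all large $m$, every entry of $B$ preserves both of them by Proposition~\ref{deep}. Fix such an $m$. The two actions of $B$ restrict to homomorphisms of right $\F P_m$-modules
\[
\beta^{\pm}\colon (\F P)^b\to (\Lambda_m^{\pm})^a
\]
with $\beta^{\pm}(Ax) = x$ for all $x\in (\F P)^a$. We regard $\Lambda_m^+$ and $\Lambda_m^-$ as submodules of the right $\F P_m$-module $\prod_{gP_m\in Q_m}g\F P_m$.

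Let $e_1, e_2, \ldots$ be an $\F P_m$-basis of $(\F P)^b$, and let $T_i^{\pm}\subset Q_m$ be the union of the supports of the coordinates of $\beta^{\pm}(e_i)$. Let $C\subset Q_m$ be given by Lemma~\ref{gap}, and let $\chi$ be the operator that deletes all terms of degree outside $C$. It is right $\F P_m$-linear, and therefore so is
\[
\beta = (1 - \chi)\beta^+ + \chi\beta^-.
\]
Each $\beta(e_i)$ is supported in the finite set $(T_i^+ - C)\cup (T_i^-\cap C)$, so $\beta$ takes values in $(\F P)^a$. Finally, $\beta(Ax) = (1 - \chi)x + \chi x = x$.
\end{proof}

Corollary~\ref{drop} is not used later. Its proof needs two facts about von Neumann dimension. First, for a matrix $A$ over $\Q P$ and a chain of normal subgroups with trivial intersection and amenable quotients, the dimension of the $\ell^2$-kernel of $A$ is the limit of the dimensions of the $\ell^2$-kernels of the $A_n$ \cite{Sc01}. Second, over an amenable locally indicable group, the dimension of the $\ell^2$-kernel equals the dimension of the kernel over the Ore division ring. This is a consequence of dimension-flatness \cite[Theorem 6.37]{Lu02}.

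\begin{proof}[Proof of Corollary~\ref{drop}]
The group $P$ is finitely generated, and so countable. Let $0\to C_d\xrightarrow{\partial} C_{d-1}\to\ldots\to \Q\to 0$ be a resolution by finitely generated projective right $\Q P$-modules. Choose $C'$ so that $C_d\oplus C'$ is free of finite rank. Let $A$ be the composition of $\partial\oplus\mathrm{id}_{C'}$ with a split inclusion of $C_{d-1}\oplus C'$ in a free module of finite rank. Then $\ker(A_n) \cong H_d(P_n, \Q)$, and the $\ell^2$-kernel of $A$ has dimension $b_d^{(2)}(P)$. By the two facts above, $b_d^{(2)}(P) = 0$ if and only if $A_n$ is injective for all large $n$.

This is certainly the case if $\cd_{\Q}(P_m)<d$ for some $m$. Conversely, if it is the case, then $A$, and hence $\partial$, splits over some $\Q P_m$ by Theorem~\ref{splitting}. Replacing $C_d\to C_{d-1}$ with $\coker(\partial)$ gives a projective resolution of length $d-1$ over $\Q P_m$.
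\end{proof}

\section{The rational derived series of a finite 2-complex}

In this section $X$, $G$ and $Y_{\alpha}$ are as in Theorem~\ref{main}, and $P = G/G_{\Q}^{(\omega)}$, except where we say otherwise. A $\Q$-solvable group has a finite normal series with torsion-free abelian factors, so it is amenable and locally indicable. We begin by checking the hypothesis in the cases listed in the introduction and by drawing the first consequences of the theorem.

\begin{lemma}
\label{examples}
We have $H_2(Y_n, \Q) = 0$ for some integer $n$ in each of these cases:
\begin{enumerate}
\item $X$ is the complex of a finite presentation whose relators are linearly independent in $H_1(F, \Q)$, where $F$ is the free group on the generators.
\item $X$ is the complex of a presentation $F/\normal{w}$ with $w\neq 1$.
\item $X$ is homotopy equivalent to the exterior of a link in $S^3$ with non-zero multivariable Alexander polynomial.
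\end{enumerate}
\end{lemma}

\begin{proof}
In the first case take $n = 0$. In the second, $w\in F^{(n)} - F^{(n+1)}$ for some $n$ by \cite{Ma35}. Then $G/G_{\Q}^{(n)} = F/F^{(n)}$ and the 1-skeleton of $Y_n$ has fundamental group $F^{(n)}$. A lift of the 2-cell thus has non-zero boundary, and the boundary map is injective because $\Q[F/F^{(n)}]$ is a domain. In the third case, $H_0(Y_1, \Q)$ and $H_1(Y_1, \Q)$ are torsion modules over a Laurent polynomial ring. Since $\chi(X) = 0$, so is $H_2(Y_1, \Q)$. Being contained in a free module, it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_corollary}]
Since free groups are residually $\Q$-solvable, (\ref{itm2}) implies (\ref{itm1}). A $\Q$-perfect subgroup lies in every term of the rational derived series, so (\ref{itm1}) implies (\ref{itm3}). If (\ref{itm3}) holds, then $G_{\Q}^{(\omega)} = 1$ by the first two parts of Theorem~\ref{main}. The third part then gives (\ref{itm2}) and coherence.
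\end{proof}

Suppose that $G = F/\normal{w}$ with $w\neq 1$, and write $P = F/R$. By Theorem~\ref{main}, the class of $w$ generates $\Q\otimes R/[R, R]$. The group $P$ is locally indicable and hence right orderable. Under these two conditions, \cite[Corollary 1.9]{Li24} provides $r\in F$ and $k\geqslant 1$ with $R = \normal{r}$ and $w\in r^k[R, R]$. This is the form in which the theorem is stated in \cite{Li26}, where the length of $r$ is also bounded.

Two further ingredients go into Theorem~\ref{main}. The first is due to Strebel \cite{St74}.

\begin{lemma}
\label{strebel}
If $\F$ is a field and $H_2(Y_n, \F) = 0$, then $H_2(Y_{n+1}, \F) = 0$.
\end{lemma}

\begin{proof}
The deck group $K$ of $Y_{n+1}\to Y_n$ is torsion-free abelian, so the chain groups of $Y_{n+1}$ are free modules over the commutative domain $\F K$. The boundaries of any finite set of basis 2-cells form the columns of a finite matrix over $\F K$. These columns are independent after applying the augmentation $\F K\to \F$. So some maximal minor is non-zero, and they are independent over $\F K$.
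\end{proof}

The second is a coherence criterion. Its proof follows the pattern of \cite{JL25}; the free-by-polycyclic case appears in \cite{FK24}, where it is credited to Linton.

\begin{proposition}
\label{coherent}
Let $P$ be any group such that $\cd_{\Q}(P)\leqslant 2$ and $P_{\Q}^{(m)}$ is free for some integer $m$. Then $P$ is coherent.
\end{proposition}

\begin{proof}
Write $P_n = P_{\Q}^{(n)}$ and note that $\bigcap_nP_n = 1$. Let $H = F/R$ be a subgroup of $P$, where $F$ is free of finite rank $d$, and let $M = \Q\otimes R/[R, R]$. The exact sequence
\[
0\to M\to (\Q H)^d\to \Q H\to \Q\to 0
\]
shows that $M$ is a projective $\Q H$-module.

We first show that $M$ is finitely generated. For $n\geqslant m$ the group $K_n = H\cap P_n$ is free, so $H_2(K_n, \Q) = 0$ and $M\otimes_{\Q K_n}\Q$ embeds in $\Q[H/K_n]^d$. As $\Q[H/K_n]$ is an Ore domain, $M\otimes_{\Q K_n}\Q$ does not contain $d+1$ linearly independent elements. Realise $M$ as a direct summand of a free module with a fixed basis. If $M$ is not finitely generated, then it does not lie in the span of finitely many basis elements. We may then choose $x_0, \ldots, x_d\in M$ so that each $x_j$ has a non-zero coordinate at a place where $x_0, \ldots, x_{j-1}$ vanish. For large $n$ these $d+1$ coordinates remain non-zero in the domain $\Q[H/K_n]$, and the images of the $x_j$ are linearly independent. This is a contradiction.

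Next we show that for every epimorphism $\phi\colon H\to \Z$, the group $H$ is an HNN-extension of a finitely generated group $B\leqslant \ker(\phi)$ over finitely generated subgroups. This is the argument of \cite{BS78}. We may suppose that $F$ has a basis $t, a_1, \ldots, a_{d-1}$ with $\phi(t) = 1$ and $\phi(a_i) = 0$. Choose finitely many elements of $R$ whose classes generate $M$. After conjugation by powers of $t$, they are words in the elements $t^{-j}a_it^j$ with $0\leqslant j\leqslant c$, for some $c\geqslant 1$. Let $B\leqslant H$ be generated by these elements, and let $B_0\leqslant B$ be generated by those with $j<c$. Let $\widetilde{H}$ be the HNN-extension of $B$ along the map $B_0\to B$ given by conjugation by $t$. There are natural epimorphisms $F\to \widetilde{H}\to H$, and the first kills the chosen elements of $R$. So the kernel $L$ of the second, which is the image of $R$, has $H_1(L, \Q) = 0$. But $L$ is normal and meets $B$ trivially, so it acts freely on the Bass--Serre tree and is free. Hence $L = 1$ and $\widetilde{H} = H$.

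Finally, let $n\leqslant m$ be maximal such that $H\leqslant P_n$, and let $e$ be the rank of the image of $H$ in $P_n/P_{n+1}$. We prove that $H$ is finitely presented by lexicographic induction on $(m - n, e)$. If $n = m$, then $H$ is free. Otherwise the image is $\Z^e$ with $e\geqslant 1$, and we choose $\phi$ to factor through it. The resulting group $B$ either lies in $P_{n+1}$ or has image of rank less than $e$. So $B$ is finitely presented, and therefore so is $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P_n = G_{\Q}^{(n)}/G_{\Q}^{(\omega)}$. Since $G_{\Q}^{(\omega)}$ lies in every finite term, $P_n = P_{\Q}^{(n)}$, and this is an admissible chain in $P$. The rational cellular chain complex
\[
0\to C_2\xrightarrow{d_2} C_1\xrightarrow{d_1} C_0
\]
of $Y_{\omega}$ consists of finitely generated free right $\Q P$-modules, and $C_*\otimes_{\Q P_n}\Q$ is the chain complex of $Y_n$. By hypothesis and Lemma~\ref{strebel}, the map $d_2\otimes_{\Q P_n}\Q$ is injective for all large $n$. Theorem~\ref{splitting} gives an $m$ such that $d_2$ is a split injection of $\Q P_m$-modules. Thus $H_2(Y_{\omega}, \Q) = 0$, and $M = \coker(d_2)$ is a projective $\Q P_m$-module.

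The natural map
\[
M\to \prod_{n\geqslant m}M\otimes_{\Q P_n}\Q = \prod_{n\geqslant m}C_1(Y_n, \Q)/B_1(Y_n, \Q)
\]
is injective. Indeed, the analogous map for a free $\Q P_m$-module is injective because $\bigcap_nP_n = 1$, and $M$ is a summand of one. The subspace $H_1(Y_{\omega}, \Q)\subset M$ is spanned by the classes of the elements $g\in G_{\Q}^{(\omega)}$. The $n^{\text{th}}$ coordinate of the image of such a class is the class of $g$ in $H_1(Y_n, \Q)$, and this vanishes because $g\in G_{\Q}^{(n+1)}$. Hence $H_1(Y_{\omega}, \Q) = 0$, which proves (\ref{main1}).

It follows that $C_*$ is a free resolution of $\Q$ over $\Q P$, so $\cd_{\Q}(P)\leqslant 2$. It also follows that $0\to M\to C_0\to \Q\to 0$ is a projective resolution over $\Q P_m$, so $\cd_{\Q}(P_m)\leqslant 1$. The group $P$ is residually torsion-free and hence torsion-free, so $P_m$ is free by Dunwoody's theorem \cite{Dun79}. By Proposition~\ref{coherent}, $P$ is coherent. Being finitely generated, it is finitely presented. This proves (\ref{main3}), and (\ref{main2}) follows because $G$ is finitely generated.
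\end{proof}

Conversely, if $Y_{\omega}$ is $\Q$-acyclic and $P_{\Q}^{(m)}$ is free, then $H_2(Y_m, \Q) = H_2(P_{\Q}^{(m)}, \Q) = 0$. The hypothesis is also needed for the stabilisation alone.

\begin{example}
\label{sharp}
Let $G = F_5\rtimes F_2$, where $F_2$ permutes a basis $x_1, \ldots, x_5$ of $F_5$ through an epimorphism onto the alternating group $A_5$. The standard presentation complex of $G$ is aspherical. Every finite term of the derived series of $F_2$ maps onto $A_5$, so the $x_i$ have the same image in any solvable quotient of $G$. Identifying them yields the residually $\Q$-solvable group $\Z\times F_2$. Thus $G_{\Q}^{(\omega)}$ is the kernel of the map $F_5\to \Z$ sending each $x_i$ to $1$. It is a non-trivial free group, and so $G_{\Q}^{(\omega+1)}\neq G_{\Q}^{(\omega)}$.
\end{example}

\subsection{The derived series}

When the covers $Y_n$ have no torsion in homology, Theorem~\ref{main} passes to the ordinary derived series. For a knot group, one takes $X$ to be a two-dimensional spine of the knot exterior.

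\begin{proof}[Proof of Corollary~\ref{knots}]
We have $H_2(X, \F) = 0$ for every field $\F$. By Lemma~\ref{strebel} the same holds for each $Y_n$, and by Theorem~\ref{splitting} it holds for $Y_{\omega}$. The universal coefficient theorem shows that $H_1(Y_{\alpha}, \Z)$ is torsion-free for all $\alpha\leqslant \omega$. Hence $G^{(\alpha)} = G_{\Q}^{(\alpha)}$ for all $\alpha\leqslant \omega+1$, by induction. Moreover, the $\Q$-acyclic 2-complex $Y_{\omega}$ has torsion-free homology and so is acyclic. Its integral chain complex is a free resolution of length two for $G/G^{(\omega)}$. The remaining assertions are contained in Theorem~\ref{main}.
\end{proof}

In the presence of torsion, an element of a group ring may become a unit over every solvable quotient without being a unit. The element $1 - a + a^2$ plays this role in the next proof.

\begin{proof}[Proof of Theorem~\ref{counterexample}]
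Let $\Gamma = \langle a, t\mid r\rangle$. This Baumslag--Gersten group is a quotient of $G$, and $bab^{-1} = a^6$ in $\Gamma$.

\emph{In every solvable quotient of $\Gamma$, the order of $a$ is finite and prime to $6$.} If $N\geqslant 1$ and $a^N\in \Gamma^{(i)}$, then $b^N\in \Gamma^{(i)}$ too, and $a^{N(6^N - 1)} = b^Na^Nb^{-N}a^{-N}$ lies in $\Gamma^{(i+1)}$. So the order is finite, by induction on $i$. It is prime to $6$ because $a$ is conjugate to $a^6$.

\emph{The element $r$ lies in $G^{(\omega)}$.} We show that $r$ is trivial in every solvable quotient $\Sigma$ of $G$, by induction on the derived length. Let $Z$ be the last non-trivial term of the derived series of $\Sigma$, written additively. By induction $r\in Z$, so $\Sigma/Z$ is a quotient of $\Gamma$. Conjugation by $a$ therefore induces an automorphism $\theta$ of $Z$ of finite order prime to $6$. The relation of $G$ reads $(1 - \theta + \theta^2)r = 0$. It implies that $\theta^6r = r$, and hence that $\theta r = r$. Substituting this back gives $r = 0$.

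\emph{The element $a$ has infinite order in $W = \Gamma/\Gamma^{(\omega)}$.} With $a_i = t^{-i}at^i$, the normal closure of $a$ in $\Gamma$ is
\[
K = \left\langle a_i\ (i\in \Z)\bigm\vert a_{i+1}a_ia_{i+1}^{-1} = a_i^6\ (i\in \Z)\right\rangle.
\]
We define finite groups $\Sigma_0\leqslant \Sigma_1\leqslant\ldots$ and elements $x_j\in \Sigma_j$ of order $N_j$, starting from $\Sigma_0 = 1$. Put $N_{j+1} = 6^{N_j} - 1$ and let $x_j$ act on $\Z/N_{j+1}\Z$ as multiplication by $6$. Let $U_j$ be the induced $\Sigma_j$-module, let $\Sigma_{j+1} = U_j\rtimes \Sigma_j$ and let $x_{j+1} = 1\otimes 1\in U_j$. Then $x_jx_{j+1}x_j^{-1} = x_{j+1}^6$, and $\Sigma_j$ has derived length at most $j$. Sending $a_i$ to $x_{j-i}$ for $0\leqslant i\leqslant j$, and to $1$ otherwise, defines a homomorphism $K\to \Sigma_j$. So $a$ has order at least $N_j$ in the solvable group $\Gamma/K^{(j)}$, and $N_j\to\infty$.

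\emph{The element $r$ does not lie in $G^{(\omega+1)}$.} Let $\partial\colon F(a, t)\to \Z W$ be the Fox derivative with respect to $t$, so that $\partial a = 0$, $\partial t = 1$ and $\partial(gh) = \partial g + g\,\partial h$. We have $\partial b = (b - 1)t^{-1}$, and so
\[
\delta := \partial r = (1 - a^6)(b - 1)t^{-1}.
\]
Since $r$ is trivial in $W$, the relator of $G$ has derivative $(1 - a + a^2)\delta$. Hence $g\mapsto (\partial g, g)$ induces a homomorphism
\[
G\to L\rtimes W, \qquad L = \Z W/\Z W(1 - a + a^2)\delta.
\]
As $W$ is residually solvable, this maps $G^{(\omega)}$ into the abelian group $L$, and so it kills $G^{(\omega+1)}$. Suppose that it kills $r$. Then $\delta = y(1 - a + a^2)\delta$ for some $y\in \Z W$. The elements $a^6$ and $b$ have infinite order in $W$, so $1 - a^6$ and $b - 1$ are not zero divisors, and $y(1 - a + a^2) = 1$. Discarding the terms of $y$ outside $\langle a\rangle$, we find that $1 - a + a^2$ is a unit in the Laurent polynomial ring $\Z[a^{\pm 1}]$. This is false, which completes the proof.
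\end{proof}

One feature of the one-relator case remains open for several relators.

\begin{question}
Suppose that the complex of a finite presentation $G = F/\normal{w_1, \ldots, w_l}$ satisfies the hypothesis of Theorem~\ref{main}. Is the kernel of $F\to G/G_{\Q}^{(\omega)}$ normally generated by $l$ elements?
\end{question}

\end{document}
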